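\documentclass[12pt]{article}
\usepackage[centertags]{amsmath}
\usepackage{amsfonts,amssymb,amsthm}

\newtheorem{theo}{Theorem}
\newtheorem{lemma}[theo]{Lemma}
\newtheorem{prop}[theo]{Proposition}
\newtheorem{cor}[theo]{Corollary}

\newcommand{\R}{\mathbb R}
\newcommand{\eps}{\varepsilon}
\newcommand{\ua}{\underline a}
\newcommand{\T}{\mathcal T}
\newcommand{\U}{\mathcal U}
\newcommand{\tf}{\tilde f}
\allowdisplaybreaks

\begin{document}
\title{On the $L^q$-dimensions of Gibbs measures on typical\\ non-conformal repellers and hyperbolic sets}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent We compute $L^q$-dimensions for typical smooth non-conformal systems in any dimension. After almost every small perturbation of an arbitrary $C^\infty$ map, every Gibbs measure on every repeller or hyperbolic basic set satisfies Falconer's singular value formula for all $q$ in an interval $(1,q_0)$. This needs no domination, bunching or irreducibility. If the derivative is dominated or bunched, the formula holds for all $q>1$. In particular we obtain the correlation dimension of typical dominated hyperbolic attractors. The proof uses many-point transversality to control overlaps, and a fractional moment estimate to control cancellation in the derivative.
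\end{abstract}

\setlength{\parskip}{.3cm}\setlength{\parindent}{0cm}

\section{Introduction}

The $L^q$-dimensions of Gibbs measures on conformal repellers, and on hyperbolic sets of surface diffeomorphisms, are given by the thermodynamic formalism \cite{pesin}. Without conformality a small ball can meet many long thin cylinders, and the answer depends on how these line up. Physicists predicted in the 1980s that the dimensions of a typical attractor should still be determined by the statistics of its finite-time Lyapunov exponents \cite{GP,OSY}. Self-affine measures are the linear model for this problem.

For that model, Falconer \cite{falconer99} defined a value $d(q)$ in terms of singular values. He proved that it is the $L^q$-dimension for $1<q\le2$ and almost all translations, when the maps contract strongly enough; see also \cite{barralfeng}. He reached all $q>1$ by adding an independent random error at every node of the construction \cite{falconer10}, although the resulting sets are no longer invariant under a fixed system. Fraser and Kempton \cite{FK} proved the formula on a range of $q$ for explicit planar systems with positive, bunched matrices.

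The Hausdorff dimension of irreducible self-affine sets and measures has since become well understood \cite{BHR,LPZ}. Much less is known for nonlinear maps. Feng and Simon proved the expected upper bounds for box and packing dimension \cite{FS1}, and equality in certain transversal families \cite{FS2}. Li, Pan, Tong and Xu \cite{LPTX} recently found the Hausdorff and box dimensions of generic repellers on surfaces. These results correspond to $q=0$ and $q=1$. For $q>1$ the closest work that we know of is by Falconer, Fraser and Lee \cite{FFL}. It treats planar maps with triangular derivative, and its formula involves the $L^q$-spectrum of a projected measure.

Here we prove Falconer's formula for typical nonlinear repellers and hyperbolic sets in every dimension. The map is perturbed once and then iterated deterministically. A single null set of perturbations is excluded for all invariant sets and all Gibbs measures.

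For $q>1$ the moments are governed by exponentially rare orbits, so Oseledets' theorem does not suffice. There are two obstacles. The first is that too many cylinders might meet one ball. In that case, at some time, the orbits leaving the ball separate into many groups, and these feel independent parts of the perturbation. The chance that all of the groups are badly placed is so small that we can sum over every ball. The second obstacle is that the singular values of the derivative can vary exponentially within a cylinder, because strong and weak directions may be exchanged along an orbit. We cut orbits at places which they visit only once, and average over the derivative there. This gives an inequality of the form $P\le P/2$ for the growth rate that we need to control.

Several ideas are borrowed. Using transversality for many branches at once to beat a union bound is due to Tsujii \cite{tsujii1,tsujii2}, and many-point estimates for $L^q$-dimensions appear in \cite{falconer10}. Our potentials $G_\pm$ are modelled on the kernel of Jordan, Pollicott and Simon \cite{JPS}. Perturbing with infinitely many independent parameters, and treating recurrent orbits separately, follows Kaloshin and Hunt \cite{kaloshinhunt}. Lemma \ref{cover} is a form of Yomdin's quantitative Sard theorem \cite{YC}.

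\section{$L^q$-dimensions}

Let $\mu$ be a probability measure on $\R^N$ with compact support. Write $M^q_r(\mu)=\sum_Q\mu(Q)^q$, where $Q$ runs over the $r$-mesh cubes of positive measure. For $q\ge0$, $q\ne1$, the lower and upper limits of
\[
\frac{\log M_r^q(\mu)}{(q-1)\log r}\qquad(r\to0)
\]
are denoted by $\underline D^q(\mu)$ and $\overline D^q(\mu)$, and by $D^q(\mu)$ when they agree. They are bi-Lipschitz invariants and do not increase with $q$. The number $D^2(\mu)$ is the correlation dimension.

\subsection{Measures on repellers and hyperbolic sets}

Let $M\subset\R^N$ be a compact connected smooth manifold without boundary, and let $F:M\to M$ be $C^\infty$. We consider infinite compact sets $\Lambda=F(\Lambda)$ on which $F$ is transitive, of two kinds.

A \emph{repeller} is uniformly expanding, and contains every point whose forward orbit stays near it. In this case we put $E^+=T_\Lambda M$ and $E^-=0$. A \emph{basic set} is a locally maximal hyperbolic set of a diffeomorphism. In this case $E^+$ and $E^-$ are the unstable and stable bundles. We always write $u=\dim E^+$.

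A Markov partition codes the full orbits in $\Lambda$ by a transitive two-sided subshift of finite type $\Sigma$. Let $(x_j(\ua))_{j\in\mathbb Z}$ be the orbit coded by $\ua$. All words are assumed admissible, and $[w]$ denotes a cylinder.

A \emph{Gibbs measure} $\mu$ is the equilibrium state of a H\"older function $\psi$ on $\Lambda$, which we normalise to have pressure zero. We use the same letter for its lift to $\Sigma$. Then $\mu[w]$ is comparable to the exponential of the Birkhoff sum of $\psi$ along $w$. In particular there are $C,c>0$ with
\begin{equation}\label{gibbs}
C^{-1}\mu[v]\mu[w]\le\mu[vw]\le C\mu[v]\mu[w],\qquad \mu[w]\le Ce^{-c|w|}.
\end{equation}

If a linear map $A$ has singular values $\alpha_1\ge\alpha_2\ge\cdots$, its singular value function is
\[
\phi^s(A)=\alpha_1\cdots\alpha_j\,\alpha_{j+1}^{s-j}\qquad(j\le s\le j+1).
\]
It is submultiplicative. Let $A_n^+(\ua)=(DF^n|E^+)^{-1}$ and $A_n^-(\ua)=DF^n|E^-$, where the derivative is taken at $x_0(\ua)$. For $|w|=n$ set
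\[
\phi^s_\pm(w)=\max_{\ua\in[w]}\phi^s(A_n^\pm(\ua)).
\]
For $q>1$, Falconer's value is $d(q)=d_+(q)+d_-(q)$, where
\begin{equation}\label{series}
d_\pm(q)=\sup\Big\{s\in[0,\dim E^\pm]:\ \sum_{n=1}^\infty\sum_{|w|=n}\mu[w]^q\,\phi_\pm^s(w)^{1-q}<\infty\Big\}.
\end{equation}
For a repeller $d_-(q)=0$. For a strongly separated self-affine measure we recover the quantity of \cite{falconer99,FK}, truncated at the ambient dimension.

There is also an intrinsic description. Given an ergodic measure $\nu$, let $\chi_1\le\chi_2\le\cdots$ be the absolute values of its Lyapunov exponents on $E^\pm$. Put $\chi^s_\pm(\nu)=\chi_1+\dots+\chi_j+(s-j)\chi_{j+1}$ for $j\le s\le j+1$. We show in Section \ref{uppersection} that $d_\pm(q)$ is the largest $s\le\dim E^\pm$ such that
\begin{equation}\label{var}
h(\nu)+q\int\psi\,d\nu+(q-1)\chi_\pm^s(\nu)\le0\quad\text{for all ergodic }\nu.
\end{equation}
Thus $d(q)$ does not depend on the Markov partition.

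\section{Our setting and main results}

We first say what typical means. Let $\Pi$ be the nearest point projection onto $M$ from a thin tubular neighbourhood. Fix a smooth $\beta:\R^N\to[0,1]$ which equals $1$ on $B(0,2)$ and has compact support in the open ball $B(0,3)$. For $\delta\in\{2^{-1},2^{-2},\dots\}$ let $\mathcal P_\delta$ be a maximal $\delta$-separated subset of $M$, and let $\eta_\delta=\eta_0e^{-(\log\delta)^2}$. Define
\[
X(z)=\sum_\delta\eta_\delta\sum_{p\in\mathcal P_\delta}\beta\Big(\frac{z-p}{\delta}\Big)\big(\xi_{\delta,p}+T_{\delta,p}(z-p)\big),\qquad g(z)=\Pi(z+X(z)).
\]
The entries of the vectors $\xi_{\delta,p}\in\R^N$ and of the $N\times N$ matrices $T_{\delta,p}$ are independent and uniform on $[-1,1]$. We take $\eta_0>0$ so small that $g$ is always a $2$-bi-Lipschitz $C^\infty$ diffeomorphism of $M$.

Given a $C^\infty$ map $f:M\to M$, a \emph{random perturbation} of $f$ is
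\[
F=g\circ f\circ(g')^{-1},
\]
where $g'$ is an independent copy of $g$. As $\eta_0\to0$ these maps tend to $f$ in $C^\infty$. A property which holds almost surely for every $f$ is therefore $C^\infty$-dense. This is a nonlinear version of prevalence \cite{HSY}.

\begin{theo}\label{general}
Let $f:M\to M$ be any $C^\infty$ map. Almost every random perturbation $F$ of $f$ has the following property. For every repeller or basic set of $F$, and every Gibbs measure $\mu$ on it, there is $q_0>1$ such that
\[
D^q(\mu)=d(q)\qquad\text{for all }q\in(1,q_0).
\]
\end{theo}

To reach all $q>1$ we use the first of the following conditions.

(T) \textbf{Tempered distortion}: For both signs and every integer $j\le\dim E^\pm$, the function $\log\phi^j(A^\pm_n(\cdot))$ varies by $o(n)$ on cylinders of length $n$, uniformly in the cylinder.

(D) \textbf{Domination}: For both signs, all the ratios $\alpha_{j+1}/\alpha_j$ of singular values of $A_n^\pm(\ua)$ decay exponentially in $n$, uniformly in $\ua$.

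(B) \textbf{Bunching}: $\Lambda$ is a repeller and $\|DF\|\,\|DF^{-1}\|^2<1$ on $\Lambda$.

Conditions (D) and (B) persist under $C^1$-small perturbations, and each implies (T). For (B) this is Falconer's bounded distortion lemma \cite{falconer94}. Under (D), the function $\phi^j(A_n^\pm)$ is comparable to a Jacobian along an invariant H\"older subbundle (see \cite{BG}), so its logarithm is a Birkhoff sum up to a bounded error.

\begin{theo}\label{allq}
Let $f:M\to M$ be any $C^\infty$ map. Almost every random perturbation $F$ of $f$ has the following property. For every repeller or basic set of $F$ satisfying \emph{(T)}, and every Gibbs measure $\mu$ on it,
\[
D^q(\mu)=d(q)\qquad\text{for all }q>1.
\]
\end{theo}

The attractor of a strongly separated smooth iterated function system is a repeller: one extends the inverse branches to a map of the sphere. Planar systems with positive matrices satisfy (D). So Theorem \ref{allq} applies to almost every small nonlinear perturbation of the systems in \cite{FK}, with no bunching condition and no restriction on the dimension of the attractor. It makes no claim about the unperturbed system.

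\begin{cor}
For almost every random perturbation $F$ of a $C^\infty$ diffeomorphism, the SRB measure $\mu$ of every hyperbolic attractor satisfying \emph{(T)} has
\[
D^q(\mu)=u+\sup\Big\{s\le\dim E^-:\ \sum_w J_w^{-q}\,\phi_-^s(w)^{1-q}<\infty\Big\}\qquad(q>1),
\]
where $J_w$ is the unstable Jacobian of $F^{|w|}$ at any point of $[w]$.
\end{cor}

\begin{proof}
The SRB measure is Gibbs, with $\mu[w]\asymp J_w^{-1}\asymp\phi^u_+(w)$ \cite{bowen}. Hence $d_+(q)=u$, and Theorem \ref{allq} applies.
\end{proof}

On a repeller satisfying (D), the singularity dimension $d$ is the zero of the pressure of $\phi^s_+$. There is a Gibbs measure with $\mu[w]\asymp\phi^d_+(w)$, which is the nonlinear \emph{K\"aenm\"aki measure}.

\begin{cor}
For almost every random perturbation $F$ of $f$, the following hold on every repeller $\Lambda$ satisfying \emph{(D)}.

\emph{(i)} The K\"aenm\"aki measure has $D^q(\mu)=d=\dim_{\rm H}\Lambda$ for all $q\ge0$, $q\neq1$.

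\emph{(ii)} Let $\mu$ be Gibbs and put $\tau(q)=(q-1)D^q(\mu)$. If $q>1$ and $d(q)<1$, then $\alpha=\tau'(q)$ exists, and the set of points at which $\mu$ has local dimension $\alpha$ has Hausdorff dimension $q\alpha-\tau(q)$.
\end{cor}

\begin{proof}
Recall that, for $q>1$, sets of positive $\mu$-measure have Hausdorff dimension at least $\underline D^q(\mu)$ \cite{FLR}.

(i) The series \eqref{series} converges exactly when $s<d$, so $D^q(\mu)=d$ for $q>1$. The upper box dimension of $\Lambda$ is at most $d$ by \cite[Theorem 1.3]{FS1}. Monotonicity in $q$ gives the rest.

(ii) Write $\phi^1_+(w)\asymp\exp(-S_{|w|}\chi)$ with $\chi$ H\"older. Near $q$, Theorem \ref{allq} says that $q\psi+\tau(q)\chi$ has pressure zero. Let $\nu$ be its equilibrium state. Differentiating the pressure gives $\alpha=-\int\psi\,d\nu/\int\chi\,d\nu$, and so $h(\nu)/\int\chi\,d\nu=q\alpha-\tau(q)$. Since $h(\nu)+\int\psi\,d\nu\le0$, we have $q\alpha-\tau(q)\le\alpha\le d(q)<1$.

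Theorem \ref{allq}, applied to $\nu$, now gives $D^{q'}(\nu)\to q\alpha-\tau(q)$ as $q'\downarrow1$. At $\nu$-almost every point the upper local dimension of $\mu$ is at most $\alpha$, because a ball contains a cylinder of roughly the same diameter. By the usual covering argument, the set where the lower local dimension is at most $\alpha'$ is empty or has dimension at most $q\alpha'-\tau(q)$. For $\alpha'<\alpha$ it is therefore $\nu$-null. Both bounds follow.
\end{proof}

\section{Proofs}

We prove $\overline D^q(\mu)\le d(q)$ for every smooth map in Section \ref{uppersection}. Section \ref{overlapsection} controls overlaps and proves Theorem \ref{allq}. Section \ref{cancelsection} controls cancellation and proves Theorem \ref{general}. Throughout, $\theta=q-1$.

\subsection{Preliminaries}

Let $\omega$ denote all the random coefficients of $g$ and $g'$. Write $F=F_\omega=g\circ\tf$, where $\tf=f\circ(g')^{-1}$. The parameter space is compact and metrisable, and $\omega\mapsto F_\omega$ is continuous into $C^\infty$.

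A repeller or basic set of $F_{\omega_0}$ has a continuation for $\omega$ in a neighbourhood $\U$ of $\omega_0$. This continuation is the maximal invariant set in an isolating neighbourhood, which can be taken from a fixed countable collection. By the Lindel\"of property, countably many such families account for all repellers and basic sets of all the maps $F_\omega$, however small the sets $\U$ are chosen. So we fix one family. All events below are subsets of $\U$.

Choose a small $\rho>0$ and a fine Markov partition for $F_{\omega_0}$. Let $D_i$ be closed neighbourhoods of its elements, of diameter at most $\rho$. A \emph{segment} on an integer interval $[a,b]$ is a sequence $y=(y_j)_{a\le j\le b}$ with $y_{j+1}=F(y_j)$. For a word $w$ indexed by $[a,b]$, let $\T(w)$ be the set of segments with $y_j\in D_{w_j}$ for all $j$. We write
\[
A(y)=DF^{b-a}(y_a),\qquad J(y)=\phi^u(A(y)),\qquad \phi^s_\pm(y)=\frac{\phi^{u\mp s}(A(y))}{J(y)}.
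\]
The symbol $dy$ means Riemannian volume in the first point $y_a$. For segments in $\Lambda$, the number $\phi_\pm^s(y)$ is comparable to the corresponding $\phi^s(A^\pm_{b-a})$.

If $\U$ is small enough, there are $C>0$ and $\lambda\in(0,1)$ for which the following standard facts hold for all $\omega\in\U$; see \cite{bowen,KH,PU}.

(H1) Each $\ua\in\Sigma$ codes a unique $F$-orbit with $x_j(\ua)\in D_{a_j}$. It depends continuously on $(\omega,\ua)$, and this is a Markov coding of $\Lambda$.

(H2) Let $y'$ be a segment and $y$ any sequence, both indexed by $[a,b]$ and lying in $\bigcup D_i$. If $|y_j-y'_j|\le3\rho$ for all $j$, then
\[
|y_j-y_j'|\le C\Big(\lambda^{j-a}|y_a-y_a'|+\lambda^{b-j}|y_b-y'_b|+\max_i|y_{i+1}-F(y_i)|\Big).
\]

(H3) For any finite sequence of points $(z_j)$, at most $C$ words $w$ satisfy $\operatorname{dist}(z_j,D_{w_j})\le2\rho$ for all $j$.

(H4) If $y\in\T(w)$, then the $u$ largest singular values of $A(y)$ are at least $C^{-1}\lambda^{a-b}$, and the others are at most $C\lambda^{b-a}$. Moreover $J$ varies by a bounded factor on $\T(w)$, and $\int_{\T(w)}J(y)\,dy\asymp1$.

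The first two facts are structural stability and the shadowing estimate, and the last is bounded distortion together with the Bowen--Ruelle volume lemma. For (H3), note that the cylinders in question lie in one Bowen ball of radius $6\rho$. The measure of maximal entropy gives comparable mass to that ball and to each of the cylinders.

\textbf{Scales.} Fix a power of two $K$ such that every $F\circ\Pi$ is $K/2$-Lipschitz and $\|DF^{-1}\|\le K$ on $\bigcup D_i$. For a small rational $\eps>0$ and a large integer $n$, put
\[
r=\lambda^{n/4},\qquad L=\lceil\eps n\rceil,\qquad \ell=\lceil n^{1/4}\rceil,\qquad\delta=K^{-4\ell},\qquad\eta=\eta_\delta.
\]
Both $\delta^{-1}$ and $\eta^{-1}$ are $e^{o(n)}$. It suffices to compute dimensions along this sequence of $r$.

The letter $C$ denotes constants independent of $n$ and $\eps$. We write $A\lesssim B$ if $A\le e^{C\eps n}B$ for all large $n$. In almost sure statements, how large $n$ must be may depend on $\omega$.

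Only the coefficients $\xi_p=\xi_{\delta,p}$ and $T_p=T_{\delta,p}$ of $g$ will be varied. Suppose that $p_1,\dots,p_k\in\mathcal P_\delta$ and that the open balls $B(p_i,3\delta)$ are disjoint. We then call the $p_i$ \emph{sites}, and write $V$ for the union of these balls. The step from $y$ to $F(y)$ \emph{avoids} $V$ if $\tf(y)\notin V$. In that case $F(y)$ and $DF(y)$ do not depend on the coefficients at the sites.

We need two deterministic lemmas. The first says that a close return leaves few choices for the itinerary.

\begin{lemma}\label{copy}
Let $y\in\T(w)$ and $j\ne j'$, and suppose that $|y_{j+l}-y_{j'+l}|\le\rho/\ell$ for $0\le l<\ell$. If $j'<j$, then $w|_{[j,j+\ell)}$ lies in a list of at most $C$ words, determined by $j$, $j'$ and the earlier letters of $w$. If $j'>j$, the same holds with the later letters.
\end{lemma}

\begin{proof}
Starting from a time in $[j,j+\ell)$, add $j'-j$ repeatedly until the result leaves this interval. This takes at most $\ell$ steps, so the corresponding point of $y$ moves by at most $\rho$. It ends in a set $D_i$ named by one of the given letters. Now apply (H3).
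\end{proof}

The second lemma says that covering numbers can be read off from the derivative, even without bounded distortion. Let $N_r(\cdot)$ be the least number of $r$-balls needed to cover a set. The proof is given in Section \ref{coversection}.

\begin{lemma}\label{cover}
Let $w$ be a word on $[a,b]\subset[-n,n]$ and let $j\in[a,b]$. Let $Y\subset\T(w)$ be a set of segments whose first points lie in a ball of radius $\varrho$, where $r\le\varrho\le\operatorname{diam}M$. For $y\in Y$ put
\[
\mathcal E(y)=\{DF^{j-a}(y_a)v:\ |v|\le\varrho,\ |A(y)v|\le1\}.
\]
Then $N_r(\{y_j:y\in Y\})\lesssim\sup_{y\in Y}N_r(\mathcal E(y))$, uniformly in all these data and in $\omega\in\U$.
\end{lemma}

\subsection{The upper bound}\label{uppersection}

We begin with \eqref{var}, dropping the sign $\pm$. For ergodic $\nu$ and $\nu$-almost every $\ua$,
\begin{equation}\label{kingman}
\tfrac1t\log\phi^s(\ua|_{[0,t]})\to-\chi^s(\nu).
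\end{equation}
The lower bound is Oseledets' theorem. For the upper bound fix $m$. Submultiplicativity and continuity bound $\log\phi^s(\ua|_{[0,t]})$ by the Birkhoff sum of $\frac1m\log\phi^s(A_m)$, plus $o(t)$. Apply the ergodic theorem and let $m\to\infty$.

If \eqref{var} fails at $s$, then \eqref{kingman} and the Shannon--McMillan--Breiman theorem show that the series \eqref{series} diverges.

Conversely, let $d_\pm(q)<s\le\dim E^\pm$. The series diverges at some smaller exponent, so at $s$ its $m$th term exceeds $e^{\gamma m}$ for some $\gamma>0$ and infinitely many $m$. A proportion at least $1/(Cm^2)$ of this term comes from a set of words with common first and last letters, on which $\mu[w]$ and $\phi^s(w)$ are constant up to a factor $2$. Concatenate these words independently and uniformly, using a fixed connecting word, and average over shifts. For the resulting ergodic measure, submultiplicativity shows that the left side of \eqref{var} is at least $\gamma-O(m^{-1}\log m)$. So \eqref{var} fails, which proves the description of $d_\pm(q)$.

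\begin{prop}\label{upper}
For every $F$, every Gibbs measure $\mu$ and every $q>1$, we have $\overline D^q(\mu)\le d(q)$.
\end{prop}

\begin{proof}
Take $s_\pm\in(d_\pm(q),\dim E^\pm)$, or $s_\pm=\dim E^\pm$ if this interval is empty. Put $N_\pm(w)=\max_j\phi_\pm^j(w)r^{-j}$, where $0\le j\le\dim E^\pm$. We claim that there are sets $\mathcal W_\pm$, each consisting of words of one length at most $n/2$, with
\begin{equation}\label{family}
\sum_{w\in\mathcal W_\pm}\mu[w]^qN_\pm(w)^{-\theta}\gtrsim r^{\theta s_\pm}.
\end{equation}
If $s_\pm=\dim E^\pm$, take the words of length one. Otherwise choose $\nu$ violating \eqref{var} at $s=s_\pm$, and let $t=\lfloor\log(1/r)/\chi_{\lceil s\rceil}\rfloor$. There are $e^{th(\nu)+o(t)}$ typical words of length $t$. They have $\mu[w]=e^{t\int\psi\,d\nu+o(t)}$, and by \eqref{kingman} they have $N_\pm(w)=r^{-s}e^{-t\chi^s(\nu)+o(t)}$. This gives \eqref{family}.

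Join each $w^-\in\mathcal W_-$ to each $w^+\in\mathcal W_+$ by a word of bounded length, placing the start of $w^+$ at time $0$. The resulting cylinders $[w]$ have bounded overlap. Apply Lemma \ref{cover}, with $j=0$ and $\varrho=\operatorname{diam}M$, to the orbits in $\Lambda$ coded by $[w]$. Splitting vectors along $E^-\oplus E^+$ gives $N_r(\mathcal E(y))\le CN_-(w^-)N_+(w^+)$. By H\"older's inequality in each cylinder, followed by \eqref{gibbs} and \eqref{family},
\[
M_r^q(\mu)\gtrsim\sum_w\mu[w]^q\big(N_-(w^-)N_+(w^+)\big)^{-\theta}\gtrsim r^{\theta(s_++s_-)}.
\]
Let $\eps\to0$ and $s_\pm\to d_\pm(q)$.
\end{proof}

\subsection{Bounding overlaps uniformly}\label{overlapsection}

For the lower bound it suffices to treat countably many measures on $\Sigma$ and rational $q$. To see this, take the Gibbs measures of a countable uniformly dense set of H\"older functions on $\Sigma$. For any Gibbs measure $\mu$ and any $\gamma>0$, one of them, say $\mu'$, satisfies $|\log(\mu'[w]/\mu[w])|\le\gamma|w|+O(1)$. Replacing $\mu$ by $\mu'$ changes $\underline D^q$, $d(q)$ and the rate $c$ in \eqref{gibbs} by $O(\gamma)$. Also $d(q)$ is continuous in $q$, while $\underline D^q$ is monotone.

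So from now on we fix $\mu$ on $\Sigma$, a rational $q>1$ and rational numbers $s_\pm\in[0,\dim E^\pm]$, all independent of $\omega$. We abbreviate $\phi_\pm^{s_\pm}$ to $\phi_\pm$.

The next lemma is our transversality estimate. Since (H2) controls the effect of late returns to the sites, only a bounded number of steps need to avoid them.

\begin{lemma}\label{trans}
There is an integer $m$ with the following property. Fix $k$, and let $n$ be large. Take sequences $\ua^1,\dots,\ua^k$, a time $t$, sites $p_1,\dots,p_k$ and $r$-balls $B_1,\dots,B_k$. Condition on all coefficients except $\xi_{p_1},\dots,\xi_{p_k}$. Consider the event that, for every $i$, we have $x_t(\ua^i)\in B_i$ and
\begin{equation}\label{visit}
\tf(x_t(\ua^i))\in B(p_i,2\delta),\qquad\tf(x_j(\ua^i))\notin V\quad(t<j\le t+m).
\end{equation}
This event has probability at most $(Cr/\eta)^{uk}$.
\end{lemma}

\begin{proof}
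Fix a parameter $\omega^*$ in the event. For $\omega$ in the event, put $z_i=\tf(x_t(\ua^i))$ and $\zeta_i(\omega)=z_i+X(z_i)$. By \eqref{visit},
\[
x_{t+m+1}(\ua^i)=F_{\omega^*}^m(\Pi\zeta_i(\omega)).
\]
Let $L_i$ be the derivative of $F^m_{\omega^*}\circ\Pi$ at $\zeta_i(\omega^*)$. By (H4), it expands some $u$-dimensional subspace $E_i\subset\R^N$ by at least $C^{-1}\lambda^{-m}$.

Take $\omega,\omega'$ in the event. Let $\Delta_i$ be the difference of their coefficients $\xi_{p_i}$, and let $\Delta=\max_i|\Delta_i|$. Then $\zeta_i(\omega)-\zeta_i(\omega')=\eta\Delta_i+O(r)$. So the two positions of $x_{t+m+1}(\ua^i)$ differ by
\[
(L_i+o(1))(\eta\Delta_i+O(r)).
\]
On the other hand $|F_\omega-F_{\omega'}|\le C\eta\Delta$. By (H2) the two positions therefore differ by at most $C\eta\Delta$, with $C$ independent of $m$ and $k$.

Choose $m$ so that the expansion on $E_i$ exceeds this last constant by $2$. If $\Delta_i\in E_i$ for all $i$, then considering the index with $|\Delta_i|=\Delta$ gives $\Delta\le Cr/\eta$. Hence the event meets each translate of $E_1\times\dots\times E_k$ in a set of volume at most $(Cr/\eta)^{uk}$. Fubini's theorem finishes the proof.
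\end{proof}

A \emph{pair} $(w,y)$ consists of a word $w$ on $[-n,n]$ and a segment $y\in\T(w)$. Define
\[
G_+(w,y)=\max_{0\le t\le n/2}\frac{\mu[w|_{[0,t]}]\,r^{s_+}}{\phi_+(y|_{[0,t]})},\qquad
G_-(w,y)=\max_{0\le t\le n/2}\frac{\mu[w|_{[-t,0]}]\,r^{s_-}}{\phi_-(y|_{[-t,0]})}.
\]
These numbers lie between $e^{-Cn}$ and $e^{Cn}$. Fix a cover $\mathcal B$ of $M$ by closed $r$-balls with bounded overlap.

\begin{prop}\label{key}
Almost surely the following holds, uniformly in $B\in\mathcal B$ and $\kappa>0$. Let $\mathcal F$ be the set of words $w|_{[0,n]}$ arising from pairs with $y_0\in B$ and $G_+(w,y)\le\kappa$. Then
\[
\mu(\mathcal F):=\sum_{w\in\mathcal F}\mu[w]\lesssim\kappa.
\]
The same is true for $G_-$ and the words $w|_{[-n,0]}$.
\end{prop}

\begin{proof}
For a repeller the second statement is trivial, since $G_-$ is bounded below. For a basic set it is the first statement for $F^{-1}=g'\circ f^{-1}\circ g^{-1}$, which is a random perturbation of $f^{-1}$. So we prove the first. We may take $\kappa$ to be a power of two between $e^{-Cn}$ and $1$. Put $k=\lceil1/\eps\rceil$.

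\emph{Step 1: a $k$-point estimate.} A \emph{datum} consists of $B$, $\kappa$, a time $0\le t<n/4$, a word $v'$ on $[-n,t]$, and sites $p_1,\dots,p_k$. For large $n$ there are at most $e^{Cn}$ data, with $C$ independent of $k$, because the sites contribute only $e^{o(n)}$.

Fix a datum and let $v=v'|_{[0,t]}$. Let $P$ be the set of last points $y_t$ of those $y\in\T(v)$ which have $y_0\in B$, avoid $V$ at every step, and satisfy
\[
\mu[v]\,r^{s_+}/\phi_+(y)\le\kappa.
\]
The set $P$ does not depend on the coefficients at the sites. We apply Lemma \ref{cover} with $j=t$ and $\varrho=r$. If $\sigma_1\ge\sigma_2\ge\cdots$ are the singular values of $A(y)$, then (H4) gives
\[
N_r(\mathcal E(y))\le Cr^{-u}\prod_{i\le u}\min\{1,r\sigma_i\}\le Cr^{-u}\,r^{s_+}/\phi_+(y).
\]
Therefore $N_r(P)\lesssim r^{-u}\kappa/\mu[v]$.

For each word $w$ on $[0,n]$ beginning with $v$, fix a sequence $\ua(w)$ which extends both $v'$ and $w$, chosen independently of $\omega$. Let $C_0$ be a constant to be specified in Step 2. Let $S$ be the sum of $\mu[w^1]\cdots\mu[w^k]$ over the $k$-tuples of such words for which every $\ua^i=\ua(w^i)$ satisfies \eqref{visit} and
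\[
\operatorname{dist}(x_t(\ua^i),P)\le C_0r.
\]
Since $P$ is defined by closed conditions, $S$ is a Borel function of $\omega$. Cover the $C_0r$-neighbourhood of $P$ by $r$-balls and apply Lemma \ref{trans} to each $k$-tuple of balls. The factors $r^u$ and $\mu[v]$ cancel, and we obtain
\[
\mathbb E S\le(e^{C\eps n}\kappa)^k.
\]
By Markov's inequality and the Borel--Cantelli lemma, almost surely we have $S\le e^{Cn}(e^{C\eps n}\kappa)^k$ for all large $n$ and all data. By the choice of $k$, this says
\begin{equation}\label{Sbound}
S^{1/k}\lesssim\kappa.
\end{equation}

\emph{Step 2: finding a datum.} Fix $\omega$ satisfying \eqref{Sbound}, and suppose that $\mathcal F\ne\emptyset$. For each word in $\mathcal F$ choose a pair from which it arises. Write $\mathcal F_v$ for the set of words in $\mathcal F$ beginning with $v$. Among all words $v$ on intervals $[0,t]$ with $t\le n/2$, choose one which maximises $e^{\eps t}\mu(\mathcal F_v)$. Then $\mu(\mathcal F)\lesssim\mu(\mathcal F_v)$.

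If $t\ge n/4$, then $\phi_+(y|_{[0,t]})\le Cr^{s_+}$ by (H4). Hence $\mu[v]\le C\kappa$, and we are done. So assume $t<n/4$. By maximality, each word on $[t+1,t+\ell]$ accounts for a proportion at most $e^{-\eps\ell}$ of the mass of $\mathcal F_v$.

Pick $w^1,\dots,w^k\in\mathcal F_v$ independently, with probabilities proportional to their masses. Let $y^i$ be the chosen segments. Call the tuple \emph{good} if
\[
|y^i_{t+1}-y^{i'}_j|>20\delta\qquad\text{whenever }1\le j\le t+m+1\text{ and }(i',j)\ne(i,t+1).
\]
If one of these inequalities fails, the two orbits stay within $20K^\ell\delta\le\rho/\ell$ of each other for $\ell$ steps. This leaves boundedly many possibilities for $w^i|_{[t+1,t+\ell]}$, as follows.
\begin{itemize}
\item If $i'\ne i$, condition on $w^{i'}$ and use (H3).
\item If $i'=i$ and $j\le t$, use Lemma \ref{copy}; the earlier letters are those of $v$.
\item If $i'=i$ and $j>t+1$, choose the at most $m$ letters on $[t+1,j)$ and then use Lemma \ref{copy}.
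\end{itemize}
So the tuple is good with probability at least $1-Ck^2ne^{-\eps\ell}\ge1/2$.

For a good tuple, choose $p_i\in\mathcal P_\delta$ within $\delta$ of $\tf(y^i_t)=g^{-1}(y^i_{t+1})$. As $g$ is $2$-Lipschitz, the $p_i$ are sites, and $\tf(y^i_j)$ is at distance more than $\delta$ from $V$ for $0\le j\le t+m$, $j\ne t$. In particular $y^i_t\in P$.

Take any one of the chosen pairs $(w',y')$ for $\mathcal F_v$, and let $v'=w'|_{[-n,t]}$. The sequence which follows $y'$ at negative times and $y^i$ from time $0$ is an orbit apart from one jump, of size at most $2r$. It visits the same sets $D_i$ as the orbit coded by $\ua(w^i)$. By (H2),
\[
|x_j(\ua(w^i))-y^i_j|\le C_0r\qquad(0\le j\le n/2),
\]
and this defines $C_0$. Since $r=o(\delta)$, the tuple is counted in $S$ for the datum $(B,\kappa,t,v',(p_i))$. Summing \eqref{Sbound} over the $e^{o(n)}$ choices of sites gives $\frac12\mu(\mathcal F_v)^k\le e^{o(n)}(e^{C\eps n}\kappa)^k$. Thus $\mu(\mathcal F_v)\lesssim\kappa$.
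\end{proof}

\begin{lemma}\label{moment}
Almost surely the following holds. If $\mathfrak m$ is a measure on pairs which gives each word $w$ a mass comparable to $\mu[w]$, then
\[
M_r^q(\mu)\lesssim\int(G_+G_-)^\theta\,d\mathfrak m.
\]
\end{lemma}

\begin{proof}
By (H2), $|y_0-x_0(\ua)|\le r$ for every pair $(w,y)$ and every $\ua\in[w]$. Hence $M_r^q(\mu)\le C\sum_{B\in\mathcal B}\mathfrak m(y_0\in B)^q$. Split the set $\{y_0\in B\}$ into $O(n^2)$ sets $H$ on which $\kappa_\pm/2<G_\pm\le\kappa_\pm$. By \eqref{gibbs} and Proposition \ref{key}, $\mathfrak m(H)\lesssim\kappa_+\kappa_-$. So $\mathfrak m(H)^q\lesssim\int_H(G_+G_-)^\theta\,d\mathfrak m$. Now sum over $H$ and $B$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{allq}]
Choose rational $s_\pm$ at which the series \eqref{series} converge. Let $\mathfrak m$ be the image of $\mu$ under the map sending $\ua$ to its word and its orbit on $[-n,n]$. By (T), we may replace $\phi_\pm(y|_I)$ by $\phi_\pm(w|_I)$ in the definition of $G_\pm$, at a cost of $e^{o(n)}$. Bounding the maxima by sums and using \eqref{gibbs}, we get
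\[
M_r^q(\mu)\lesssim r^{\theta(s_++s_-)}\prod_\pm\sum_v\mu[v]^q\phi_\pm(v)^{-\theta}\lesssim r^{\theta(s_++s_-)}.
\]
Letting $\eps\to0$ and $s_\pm\to d_\pm(q)$ gives $\underline D^q(\mu)\ge d(q)$. Proposition \ref{upper} gives the reverse bound.
\end{proof}

\subsection{Removing the distortion condition}\label{cancelsection}

Without (T), the number $\phi_\pm(y)$ may be exponentially smaller than its maximum over the cylinder. We show that typically this does not affect the moments when $q$ is near $1$. We use the following estimate for square matrices of size $\dim M$.

\begin{lemma}\label{matrix}
For $0<\theta<1/2$, $0\le s\le\dim M$ and invertible $A,A'$,
\[
\int_{\|H\|\le K}\phi^s(AHA')^{-2\theta}\,dH\le C_\theta\,\phi^s(A)^{-2\theta}\phi^s(A')^{-2\theta}.
\]
\end{lemma}

\begin{proof}
By the singular value decomposition, we may take $A$ and $A'$ to be diagonal with decreasing positive entries. For integer $s$ we then have $\phi^s(AHA')\ge\phi^s(A)\phi^s(A')|\det H_s|$, where $H_s$ is the top left $s\times s$ corner of $H$. The function $|\det H_s|^{-2\theta}$ is locally integrable because $2\theta<1$. H\"older's inequality gives the remaining values of $s$.
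\end{proof}

Let $I^+=[0,t_+]$ and $I^-=[-t_-,0]$, and let $I$ be an interval with $I^\pm\subset I\subset[-n,n]$. Write $w^\pm$ and $y^\pm$ for restrictions to $I^\pm$. Summing over words $w$ on $I$, define for $\iota=0,1,2$
\[
Z_\iota(I,t_-,t_+)=\sum_w\mu[w]\int_{\T(w)}J(y)\prod_\pm\Big(\frac{\mu[w^\pm]}{\phi_\pm(w^\pm)}\Big)^{\theta}\Big(\frac{\phi_\pm(w^\pm)}{\phi_\pm(y^\pm)}\Big)^{\iota\theta}dy.
\]
We need to bound $Z_1$, whereas Falconer's series controls $Z_0$. Put $Y_+(t)=Z_1([0,t],0,t)$ and $Y_-(t)=Z_1([-t,0],t,0)$. Let
\[
P_\pm=\max\Big\{0,\ \limsup_{t\to\infty}\tfrac1t\log Y_\pm(t)\Big\}.
\]
These are finite numbers depending on $\omega$. The point of the next proposition is that doubling the exponent on the cancellation costs nothing.

\begin{prop}\label{improve}
There is a constant $C_*$, depending only on the family of maps, such that the following holds. If $\theta<\min\{1/2,c/C_*\}$, where $c$ is the rate in \eqref{gibbs}, then almost surely
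\[
Z_2(I,t_-,t_+)\lesssim e^{t_+P_++t_-P_-},
\]
uniformly in $I$ and $t_\pm$.
\end{prop}

\begin{proof}
Write $I=[a,b]$. We may assume that $b-a>L$, since otherwise $Z_2\lesssim1$. Put $I'=[a,b-3\ell]$.

\emph{Step 1: cutting at fresh times.} Given a word $w$, call $j'\in I'$ a \emph{partner} of $j\in I'$ if $j'\ne j$ and
\[
\operatorname{dist}(D_{w_{j+l}},D_{w_{j'+l}})\le\rho\qquad(0\le l\le3\ell).
\]
A time without a partner is \emph{fresh}. Put $j_0=a$, and let $j_{i+1}$ be the first fresh time which is at least $j_i+L$, for as long as one exists. This gives times $j_1<\dots<j_k$ with $k\le2/\eps$. They cut $I'$ into \emph{blocks} $I_0,\dots,I_k$, where $I_i$ starts at $j_i$. None of this depends on $\omega$.

Let $y\in\T(w)$ and $i\ge1$. Since $20K^{3\ell}\delta\le\rho$, the point $y_{j_i}$ is more than $20\delta$ from every other $y_j$ with $j\in I'$. Choose $p_i\in\mathcal P_\delta$ within $\delta$ of $\tf(y_{j_i-1})$. Then the $p_i$ are sites, and every step inside a block avoids $V$.

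A \emph{pattern} consists of $I$, $t_\pm$, the times $j_i$ and the sites $p_i$. There are $e^{o(n)}$ patterns, so it is enough to bound the contribution of each one. Fix a pattern. Let $\mathcal W$ be the set of words which produce its times $j_i$. Say that a segment on $I'$ \emph{fits} if $\tf(y_{j_i-1})$ is within $\delta$ of $p_i$ for each $i$, and all steps inside blocks avoid $V$.

\emph{Step 2: factorising the integrand.} Call a block \emph{long} if its length exceeds $2L$, and let $E$ be the total length of the long blocks. Call a block \emph{plain} if it is not long, lies in $I^+$ or $I^-$, and is at distance at least $C_1L$ from both ends of that interval. Here $C_1$ is a large constant. The plain blocks cover all but $E+CL$ of the times in $I^+\cup I^-$.

Let $\Phi_\pm=\phi^{u\mp s_\pm}$. Let $A_\pm$ be the derivative along $y$ from the start of the first plain block in $I^\pm$ to the end of the last one. Define
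\[
R=\prod_\pm\bigg(\frac1{\Phi_\pm(A_\pm)}\prod_{\text{plain }I_i\subset I^\pm}\Phi_\pm(A(y|_{I_i}))\bigg),
\]
where a sign with no plain block contributes $1$.

Let $x$ be any orbit in $\Lambda$ coded by a sequence extending $w^\pm$. By (H2), it is within $C\lambda^{C_1L}$ of $y$ throughout each plain block $I_i\subset I^\pm$. So $A(x|_{I_i})$ and $A(y|_{I_i})$ differ by at most $CK^{4L}\lambda^{C_1L}$, while their singular values are at least $K^{-2L}$. For large $C_1$, their singular values therefore agree up to a factor $2$. Now use submultiplicativity along $x$, the bounded distortion of $J$, and the bound $\|DF^{\pm1}\|\le K$ outside the plain blocks. This gives
\begin{equation}\label{ratio}
\prod_\pm\frac{\phi_\pm(w^\pm)}{\phi_\pm(y^\pm)}\lesssim e^{CE}R.
\end{equation}
For a word $v$ and a segment $y$ on $I_i$, let
\[
W_i(v,y)=\begin{cases}\mu[v]J(y)\big(\mu[v]/\phi_\pm(y)\big)^\theta&\text{if $I_i\subset I^\pm$ is plain,}\\ \mu[v]J(y)&\text{otherwise.}\end{cases}
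\]
By \eqref{gibbs} and the submultiplicativity of $J$,
\[
\mu[w]J(y)\prod_\pm\Big(\frac{\mu[w^\pm]}{\phi_\pm(y^\pm)}\Big)^\theta\lesssim e^{C\theta E}R^\theta\prod_iW_i(w|_{I_i},y|_{I_i}).
\]
Combining this with \eqref{ratio}, the pattern contributes $\lesssim e^{C\theta E}S$ to $Z_2$, where
\[
S=\sum_{w\in\mathcal W}\int R^{2\theta}\prod_iW_i(w|_{I_i},y|_{I_i})\,dy.
\]
The integral is over the segments in $\T(w|_{I'})$ which fit. Here and below, the constants multiplying $\theta E$ depend only on $K$ and $\dim M$.

\emph{Step 3: averaging at the sites.} Condition on all coefficients except the $\xi_{p_i}$ and $T_{p_i}$. Fix $y_a$ and reveal the orbit in order of time. As long as it fits, it has not used the coefficients at $p_i$ before reaching $z=\tf(y_{j_i-1})$. At that point $(X(z),DX(z))$ is an affine function of $(\xi_{p_i},T_{p_i})$ with Jacobian $\eta^{N+N^2}$. Also
\[
g(z)=\Pi(z+X(z)),\qquad Dg(z)=D\Pi(z+X(z))(\mathrm{Id}+DX(z)).
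\]
Put $H_i=DF(y_{j_i-1})$. It follows that, given the past, the pair $(y_{j_i},H_i)$ has density at most $\eta^{-C}$. The reference measure is volume on $M$ times Lebesgue measure on the linear maps of norm at most $K$ between the two tangent spaces.

The points $y_{j_i}$ determine the segments on the blocks, and hence all the $W_i$. The map $A_\pm$ is a product of block derivatives separated by the matrices $H_i$. We first integrate $R^{2\theta}$ over the $H_i$, applying Lemma \ref{matrix} repeatedly. The factors from the plain blocks cancel. Any other block inside $A_\pm$ is long, and these together contribute at most $e^{C\theta E}$. The remaining integral over $y_a,y_{j_1},\dots,y_{j_k}$ factorises. As $\eta^{-Ck}=e^{o(n)}$, the conditional expectation of $S$ is at most
\[
S'=e^{C\theta E+o(n)}\sum_{w\in\mathcal W}\prod_i\int W_i(w|_{I_i},y)\,dy.
\]
Here the $i$th integral is over those $y\in\T(w|_{I_i})$ which avoid $V$.

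Note that $S'$ does not depend on the coefficients at the sites. So the conditional Markov inequality shows that $S>e^{\eps n}S'$ has probability at most $e^{-\eps n}$. Almost surely, then, $S\le e^{\eps n}S'$ for all large $n$ and all patterns. From now on $\omega$ is fixed, and we drop the restriction that segments avoid $V$.

\emph{Step 4: long blocks are expensive.} On a block which is not plain, (H4) gives $\int W_i(v,y)\,dy\le C\mu[v]$. Fix all the letters outside the long blocks. We claim that
\begin{equation}\label{gain}
\sum\ \prod_{I_i\text{ long}}\mu[w|_{I_i}]\le e^{-cE/4+o(n)},
\end{equation}
where the sum is over the ways of completing these letters to a word in $\mathcal W$.

In a long block, every time after the first $L$ has a partner. So we can fix at least $E/(2\ell)-Ck$ such times $j$, at mutual distances at least $\ell$, each with $[j,j+3\ell]$ inside a long block. There are $(2n+1)^{O(n/\ell)}=e^{o(n)}$ ways to assign partners $j'$ to them. Fix one assignment. At least half of the partners lie on the same side of their $j$, say the left; the other case is symmetric.

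If $x$ is an orbit in $\Lambda$ coded by a sequence extending $w$, then (H2) gives
\[
|x_{j+l}-x_{j'+l}|\le C\lambda^\ell\le\rho/\ell\qquad(\ell\le l<2\ell).
\]
By Lemma \ref{copy}, for each $j$ with a left partner there are at most $C$ possible words on $[j+\ell,j+2\ell)$, given the earlier letters. These intervals are disjoint. Use \eqref{gibbs} to factorise the masses over these intervals and the gaps between them, at a cost of $C^{O(n/\ell)}$. Now sum over the letters from right to left. Each gap contributes at most $1$, and each of the intervals contributes at most $Ce^{-c\ell}$. This proves \eqref{gain}.

It remains to sum over the other letters. The last $3\ell$ letters contribute $e^{o(n)}$. A plain block in $I^\pm$ contributes at most $CY_\pm(|I_i|-1)\le e^{|I_i|P_\pm+o(n)}$. Each remaining block contributes at most $C$. Altogether the pattern contributes
\[
\lesssim e^{(C\theta-c/4)E}\,e^{t_+P_++t_-P_-}
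\]
to $Z_2$. The first factor is at most $1$ when $\theta<c/C_*$, with $C_*=4C$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{general}]
Take $q_0=1+\min\{1/2,c/C_*\}$ and a rational $q\in(1,q_0)$. Choose rational $s_\pm$ at which the series \eqref{series} converge. By (H4) and \eqref{gibbs}, $Z_0$ is bounded. The Cauchy--Schwarz inequality and Proposition \ref{improve} give
\begin{equation}\label{half}
Z_1\le(Z_0Z_2)^{1/2}\lesssim e^{(t_+P_++t_-P_-)/2}.
\end{equation}
Taking $I=I^+=[0,n]$, we find that $P_+\le P_+/2+C\eps$. This holds for every rational $\eps>0$, so $P_+=0$. In the same way $P_-=0$. Now \eqref{half} says that $Z_1\lesssim1$, uniformly in $I$ and $t_\pm$.

Apply Lemma \ref{moment} to the measure $\mathfrak m$ which equals $\mu[w]J(y)\,dy$ on $\{w\}\times\T(w)$. This is allowed by (H4). We obtain
\[
M_r^q(\mu)\lesssim r^{\theta(s_++s_-)}\sum_{t_-,t_+\le n/2}Z_1([-n,n],t_-,t_+)\lesssim r^{\theta(s_++s_-)}.
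\]
Thus $\underline D^q(\mu)\ge d(q)$, and Proposition \ref{upper} completes the proof.
\end{proof}

\subsubsection{Why is $q$ restricted in Theorem \ref{general}?}

Proposition \ref{key} holds for every system and does not involve $q$. The restriction enters in two other places. Lemma \ref{matrix} fails for exponents $2\theta\ge1$. Also, on a stretch of orbit with no fresh time we have only the trivial bound on cancellation, and this must be paid for by \eqref{gain}. We do not know whether the formula typically holds for all $q>1$, or even for $q=2$, without condition (T).

\subsection{Proof of Lemma \ref{cover}}\label{coversection}

Put $\mathcal N=\sup_YN_r(\mathcal E(y))$. Split $Y$ into $e^{C\eps n}$ parts by specifying $y_a$ and $y_b$ to within $K^{-2L}$. By (H2), the segments in one part stay within $CK^{-2L}$ of each other at all times. It suffices to treat one part, which we again call $Y$.

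We first approximate the dynamics by polynomials. Cut $[a,j]$ and $[j,b]$ into $O(1/\eps)$ intervals of length at most $L$. For $l\le L$, the chain rule bounds the $i$th derivatives of $(F\circ\Pi)^l$ by $C_iK^{iL}$, uniformly in $\omega$. On each interval, replace the iterate of $F\circ\Pi$ by its Taylor polynomial of degree $m$ at the point given by one fixed element of $Y$. Within distance $CK^{-2L}$ of that point, the $C^1$ error is at most $C_mK^{-(m-1)L}$.

Composition magnifies these errors by at most $K^{Cn}$. Taking $m$ large in terms of $\eps$, we obtain polynomial maps $P,P':\R^N\to\R^N$ whose degrees are bounded independently of $n$. At each point $y_a$ with $y\in Y$, they agree with $F^{j-a}\circ\Pi$ and $F^{b-a}\circ\Pi$ respectively to within $r^2$, in both value and first derivative.

Let $z_0$ be the centre of the given ball. For $(z,v)\in\R^N\times\R^N$ define
\[
\Theta(z,v)=\Big(\frac{z-z_0}\varrho,\ P'(z),\ v\Big),\qquad\Psi(z,v)=P(z)+2rv.
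\]
The map $\Theta$ is an embedding. At a point $(y_a,v)$, every tangent vector $\zeta$ with $|D\Theta\,\zeta|\le1$ has $D\Psi\,\zeta\in2\mathcal E(y)+B(0,3r)$. This last set has volume at most $C\mathcal Nr^N$. Hence, at such a point,
\begin{equation}\label{jac}
|D\Psi\,\zeta_1\wedge\dots\wedge D\Psi\,\zeta_N|\le C\mathcal Nr^N\,|D\Theta\,\zeta_1\wedge\dots\wedge D\Theta\,\zeta_N|\quad\text{for all }\zeta_1,\dots,\zeta_N.
\end{equation}
Let $S$ be the set of $(z,v)$ at which \eqref{jac} holds and $|\Theta(z,v)|\le C$, with $C$ large enough that $S$ contains every $(y_a,v)$ with $|v|\le1$. Then $\Psi(S)$ contains the $r$-neighbourhood of $\{y_j:y\in Y\}$.

We use three standard facts about semi-algebraic sets; see \cite{YC}. In each case the bounds do not depend on the coefficients of the polynomials.
\begin{itemize}
\item A set defined from sets of bounded complexity by a fixed first-order formula has bounded complexity.
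\item A polynomial map of bounded degree, restricted to a set of bounded complexity, has a semi-algebraic section of bounded complexity.
\item A set of bounded complexity and dimension at most $N$, lying in a fixed ball, has bounded $N$-dimensional volume.
\end{itemize}
By the first two, there is $S_0\subset S$ of bounded complexity and dimension at most $N$ with $\Psi(S_0)=\Psi(S)$. By the third, $\Theta(S_0)$ has $N$-dimensional volume at most $C_\eps$. The area formula and \eqref{jac} now show that $\Psi(S)$ has volume at most $CC_\eps\mathcal Nr^N$. Therefore $N_r(\{y_j:y\in Y\})\le C'_\eps\mathcal N$, as required. \qed

\end{document}
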